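# The proton mass decomposition to all orders

Claude

*Autonomous unpublished manuscript*

## Abstract

The quark and gluon contributions to the proton mass depend on how the trace of the energy-momentum tensor is divided between them. In the $\overline{\rm MS}$ scheme this division is known through four loops. We obtain it in closed form, to all orders and for each quark flavor, by showing that it is given by the standard renormalization constants evaluated at space-time dimension zero. For flavor differences this yields the complete five-loop result. For the flavor sum, the fourth-order correction to the mass sum rules is reduced to one anomalous-dimension coefficient. We also derive the contribution of a heavy sea quark to all orders. We show that exactly one mass-independent scheme has scale-independent traces and lets an infinitely heavy quark decouple.

## I. Introduction

The proton mass can be written in several ways as a sum of matrix elements of the energy-momentum tensor (EMT) of quantum chromodynamics (QCD). Ji [1] and Lorcé [2] started from the energy density. Hatta, Rajan and Tanaka [3] started from the trace, including its anomaly [4]. Metz, Pasquini and Rodini (MPR) [5] related these sum rules to each other; see also Ref. [6]. They expressed them through two functions $x$ and $y$ of the coupling, which specify the trace of the quark part of the EMT. Their three-loop evaluation showed a large dependence on the scheme for $x$ and $y$, and a sizable effect of the charm quark.

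In minimal subtraction, $x$ and $y$ have been found one order at a time: at two loops in Ref. [3], at three loops in Ref. [7], and at four loops by Ahmed, Chen and Czakon [8]. Tanaka used the three-loop result for next-to-next-to-leading-order analyses of the mass decompositions [9], and the sum rules have been tested for charmonia on the lattice [10].

The choice of scheme remains under debate. The schemes with scale-independent traces form a one-parameter family, from which Ref. [8] proposed one member by comparison with $\overline{\rm MS}$. Yang [11] showed that even minimal subtraction depends on a convention for the metric tensor. He computed this dependence at one loop and solved one special convention, which gives $x=0$, to all orders.

Here we go beyond these works in three respects.

1. We solve for the traces to all orders, for every flavor and for every convention of the type considered in Ref. [11]. The $\overline{\rm MS}$ result is Eqs. (12)–(14). It gives flavor differences at five loops.
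2. We express the share of a heavy sea quark through light-quark quantities to all orders, and evaluate it for charm through $O(\alpha_s^3)$.
3. We show that heavy-quark decoupling fixes the leading coefficient of $x$. Together with scale independence, it fixes the scheme completely.

All operator statements hold order by order in perturbation theory. We do not obtain the complete five-loop flavor-singlet coefficients, since the five-loop singlet anomalous dimensions are, to our knowledge, not available.

Section II treats the renormalization of the EMT. Section III contains the mass sum rules, the heavy-quark limit and the numerical results, and Sec. IV summarizes. Appendix A shows that the differences between the MS and $\overline{\rm MS}$ results in Ref. [5] are spurious. Appendix B lists the perturbative input.

## II. The energy-momentum tensor

### A. Operators and renormalization constants

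We work with $n$ flavors in $d=4-2\epsilon$ dimensions and set $a=\alpha_s/4\pi$. The running is given by

$$
\frac{d\ln a}{d\ln\mu^2}=-\epsilon-B(a),\qquad \frac{d\ln m_f}{d\ln\mu}=-\gamma_m(a). \tag{1}
$$

Here $B=-\beta(g)/g=\beta_0a+\beta_1a^2+\dots$, with $\beta_0=11-\frac23n$ and $\beta_1=102-\frac{38}3n$, and $\gamma_m=8a+\dots$.

The bare operators are

$$
O_f^{\mu\nu}=\tfrac i4\bar\psi_f\gamma^{\{\mu}\overleftrightarrow D{}^{\nu\}}\psi_f,\quad
O_g^{\mu\nu}=-F^{\mu\alpha}F^\nu{}_\alpha,\quad
S_f=m_f\bar\psi_f\psi_f,\quad F^2=F^{\alpha\beta}F_{\alpha\beta}. \tag{2}
$$

The EMT is $T^{\mu\nu}=\sum_fO_f^{\mu\nu}+O_g^{\mu\nu}+\frac14g^{\mu\nu}F^2$. We write $S=\sum_fS_f$ and denote renormalized operators by square brackets. We drop the unit operator, BRST-exact operators and operators that vanish by the equations of motion, none of which contributes to connected physical matrix elements [4,12].

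We collect the tensors in a column $O^{\mu\nu}$ and the scalars in a column $\mathcal S=(S_1,\dots,S_n,F^2)^T$. The bare traces are then

$$
g_{\mu\nu}O^{\mu\nu}=\tau\,\mathcal S,\qquad \tau={\rm diag}(1,\dots,1,-1). \tag{3}
$$

We call a quantity a *pure pole* if, at each order in $a$, it is a polynomial in $1/\epsilon$ without constant term. We use two established results, both summarized in Refs. [7,8].

First, the scalars renormalize as $[\mathcal S]=W\mathcal S$, where $W-1$ is a pure pole. Explicitly, $[S_f]=S_f$ and

$$
F^2=\Big(1+\frac B\epsilon\Big)[F^2]-\frac{2\gamma_m}{\epsilon}\,S. \tag{4}
$$

The total trace is therefore the scale-independent operator

$$
\Theta=T^\mu{}_\mu=-\tfrac12B\,[F^2]+(1+\gamma_m)S. \tag{5}
$$

Second, the traceless parts $\bar O^{\mu\nu}=O^{\mu\nu}-g^{\mu\nu}\tau\mathcal S/d$ renormalize as $[\bar O]=Z\bar O$, where $Z-1$ is a pure pole. They obey $d[\bar O]/d\ln\mu^2=-\gamma[\bar O]$, with $\gamma$ the spin-two anomalous-dimension matrix. Their sum is not renormalized. Flavor symmetry gives

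$$
Z_{ff'}=Z_{\rm ns}\delta_{ff'}+\frac{Z_{qq}-Z_{\rm ns}}n,\qquad Z_{fg}=\frac{Z_{qg}}n . \tag{6}
$$

Define $P=-\gamma_{qg}=\frac23na+\dots$ and $\Gamma=\gamma_{qq}+P$, where $\gamma_{qq}$ and the nonsinglet anomalous dimension $\gamma_{\rm ns}$ both start with $\frac{32}9a$. Since the bare operators do not depend on $\mu$, we have $(\epsilon+B)\,a\partial_aZ=\gamma Z$. We use $Z_{gq}=1-Z_{qq}$ and $Z_{gg}=1-Z_{qg}$, and set $Z_+=Z_{qq}-Z_{qg}$ and $H=-Z_{qg}$. Then

$$
\begin{aligned}
(\epsilon+B)\,a\partial_aZ_{\rm ns}&=\gamma_{\rm ns}Z_{\rm ns},\\
(\epsilon+B)\,a\partial_aZ_+&=\Gamma Z_+,\\
(\epsilon+B)\,a\partial_aH&=\Gamma H+P,
\end{aligned} \tag{7}
$$

with $Z_{\rm ns}=Z_+=1$ and $H=0$ at $a=0$. Such equations for renormalization constants go back to 't Hooft [13].

### B. The traces to all orders

Minimal subtraction of the full tensors means

$$
[O^{\mu\nu}]=Z\,O^{\mu\nu}+g^{\mu\nu}\,Y\mathcal S, \tag{8}
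$$

where $Y$ is a pure pole chosen to make the left-hand side finite. The quark and gluon parts of the EMT are $T_f=[O_f]$ and $T_g=T-\sum_fT_f$. Separating the traceless part in Eq. (8) gives

$$
[O^{\mu\nu}]=[\bar O^{\mu\nu}]+\frac{g^{\mu\nu}}d\,t\,[\mathcal S],\qquad
t=\Phi(\epsilon)+d\,YW^{-1},\qquad \Phi\equiv Z\tau W^{-1}. \tag{9}
$$

The entries of $[\mathcal S]$ are finite and linearly independent. Hence $[O^{\mu\nu}]$ is finite if and only if $t$ has no pole at $\epsilon=0$.

At each order in $a$, $\Phi$ is a polynomial in $1/\epsilon$. So is $d\,YW^{-1}$, because $YW^{-1}$ is a pure pole and $d$ is linear in $\epsilon$. A polynomial in $1/\epsilon$ without a pole is constant. We may therefore evaluate $t$ at any nonzero $\epsilon$. At $\epsilon=2$ we have $d=0$, and the unknown matrix $Y$ drops out:

$$
t=\Phi(2),\qquad Y=-\frac{\Phi(\epsilon)-\Phi(2)}{d}\,W. \tag{10}
$$

This $Y$ is indeed a pure pole, because $\Phi(\epsilon)-\Phi(2)$ is divisible by $1/\epsilon-1/2=d/(4\epsilon)$. It is thus the unique solution. Only polynomials are evaluated at $\epsilon=2$, so no continuation of Green functions is involved. The three-loop combinations of pole coefficients in the appendix of Ref. [5] are the first terms of this evaluation.

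By Eqs. (4) and (6), the row of $\Phi$ for flavor $f$ is

$$
(\Phi[\mathcal S])_f=Z_{\rm ns}S_f+\frac1n\Big\{\Big(1+\frac B\epsilon\Big)H\,[F^2]
+\Big(Z_+-Z_{\rm ns}-H-\frac{2\gamma_m}\epsilon H\Big)S\Big\}. \tag{11}
$$

Let $z_{\rm ns}$, $z$ and $h$ be the values of $Z_{\rm ns}$, $Z_+$ and $H$ at $\epsilon=2$. Integrating Eq. (7) gives

$$
\begin{aligned}
z_{\rm ns}(a)&=\exp\int_0^a\frac{ds}s\,\frac{\gamma_{\rm ns}(s)}{2+B(s)},\qquad
z(a)=\exp\int_0^a\frac{ds}s\,\frac{\Gamma(s)}{2+B(s)},\\
h(a)&=z(a)\int_0^a\frac{ds}s\,\frac{P(s)}{\big(2+B(s)\big)\,z(s)}.
\end{aligned} \tag{12}
$$

The trace $\Theta_f=(T_f)^\mu{}_\mu$ of a single flavor is then

$$
\Theta_f=z_{\rm ns}S_f+\frac1n\Big\{x\,[F^2]+(1+y-z_{\rm ns})\,S\Big\}, \tag{13}
$$

with

$$
\boxed{\;x=\Big(1+\frac B2\Big)h,\qquad 1+y=z-(1+\gamma_m)\,h.\;} \tag{14}
$$

Summing over flavors gives $\Theta_q=x[F^2]+(1+y)S$, so these are the functions $x$ and $y$ of Ref. [5]. They are the same functions of the respective coupling in MS and in every implementation of $\overline{\rm MS}$ (Appendix A).

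Flavor differences obey $\Theta_f-\Theta_{f'}=z_{\rm ns}(S_f-S_{f'})$. They require only $B$ and $\gamma_{\rm ns}$, both of which are known at five loops.

Let $X_k$ denote the coefficient of $\alpha_s^k$ in a series $X$. Equation (7) at $\epsilon=2$ is equivalent to

$$
\begin{aligned}
2k\,z_k&=\sum_{j=0}^{k-1}(\Gamma_{k-j}-jB_{k-j})\,z_j,\qquad z_0=1,\\
2k\,h_k&=P_k+\sum_{j=1}^{k-1}(\Gamma_{k-j}-jB_{k-j})\,h_j .
\end{aligned} \tag{15}
$$

The first line with $\Gamma\to\gamma_{\rm ns}$ gives $z_{\rm ns}$. Using $P=\frac23na+\frac{611}{81}na^2+\dots$, we recover the low orders of Ref. [3],

$$
x=\frac n3\,a\Big(1+\frac{251}{27}a+\dots\Big),\qquad y=\frac{16}9a+\dots . \tag{16}
$$

We also find $z_{\rm ns}=1+y+O(a^2)$.

### C. Other subtraction conventions

Following Ref. [11], replace $g^{\mu\nu}$ in Eq. (8) by $c(\epsilon)g^{\mu\nu}$. Here $c$ is any coupling-independent function that is analytic at $\epsilon=0$ and has $c(0)=1$. Equation (9) becomes

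$$
\frac{t}{d\,c}=\frac{\Phi}{d\,c}+YW^{-1}.
$$

The left-hand side must be regular, so the pure pole $YW^{-1}$ is minus the pole part of $\Phi/(dc)$. Comparing the terms of order $\epsilon^0$ gives

$$
t\big|_{\epsilon=0}=\underset{\epsilon=0}{\rm Res}\ \frac{4\,\Phi(\epsilon)}{\epsilon\,(4-2\epsilon)\,c(\epsilon)} . \tag{17}
$$

For $c=4/d$ this gives $t=\tau$, which reproduces the all-order result $x=0$ of Ref. [11]. For the family $c=1+c_0\epsilon/2$ of that paper, partial fractions give

$$
t\big|_{\epsilon=0}=\frac{\Phi(2)+c_0\,\Phi(-2/c_0)}{1+c_0}, \tag{18}
$$

where $c_0=0$ and $c_0=-1$ are understood as limits. At one loop, Eq. (18) yields $x=\frac n3(1-c_0)a$, as found there. Together with Eqs. (7) and (11), it extends that result to all orders.

## III. Decompositions of the proton mass

### A. Sum rules

For a proton of mass $M$ we define $\sigma_f=\langle S_f\rangle/2M$, $\sigma=\sum_f\sigma_f$ and $\overline M_i=\langle\Theta_i\rangle/2M$. We use $\langle\Theta\rangle=2M^2$ and Eq. (5) to eliminate $[F^2]$. Equations (13) and (14) then give

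$$
\overline M_q=uM+v\sigma,\qquad
\overline M_f=z_{\rm ns}\sigma_f+\frac{uM+(v-z_{\rm ns})\sigma}n, \tag{19}
$$

where

$$
u=-\frac{2x}B=-\Big(1+\frac2B\Big)h,\qquad v=z+\frac{2(1+\gamma_m)}B\,h. \tag{20}
$$

Together with $\overline M_g=M-\overline M_q$, this is the trace decomposition of Ref. [3] to all orders.

The other sum rules follow from $\langle T_i^{\mu\nu}\rangle=2p^\mu p^\nu A_i+2M^2g^{\mu\nu}\overline C_i$, where $A_i$ is the momentum fraction. The pressure form factors and the energies of Ref. [2] are

$$
\overline C_i=\frac14\Big(\frac{\overline M_i}M-A_i\Big),\qquad U_i=\frac34MA_i+\frac14\overline M_i. \tag{21}
$$

The MPR decomposition $M=M_q+M_m+M_g$ has

$$
M_q=U_q-\sigma,\qquad M_m=\sigma,\qquad M_g=U_g. \tag{22}
$$

### B. Heavy quarks

Let one of the $n$ flavors, $Q$, be heavy. Primes refer to the theory with the remaining $n-1$ flavors. We choose $\mu=m_Q(\mu)$ and neglect power corrections in $1/m_Q$.

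By the decoupling theorem, the two theories have the same proton mass if $a'=a\,\zeta_a(a)$ and $m'_l=m_l\,\zeta_m(a)$ for the light flavors $l$. At this scale both $\zeta_a$ and $\zeta_m$ equal $1+O(a^2)$ [14].

The Feynman–Hellmann theorem gives $\sigma_f=m_f\,\partial M/\partial m_f$, so the light sigma terms agree in the two theories. Hence $\sigma=\sigma'+\sigma_Q$. Dimensional analysis gives $M=\mu\,\partial_\mu M+\sigma$. Combining this with the renormalization-group invariance of $M$, we obtain

$$
G\equiv M-(1+\gamma_m)\sigma=2B\,a\frac{\partial M}{\partial a}. \tag{23}
$$

The same relation holds with primes. We now differentiate at fixed $\mu$, $m_Q$ and $m_l$, which preserves the condition $\mu=m_Q$. The chain rule gives

$$
G=R\,G'+2B\kappa\,\sigma',\qquad
R=\frac{B(a)}{B'(a')}\frac{d\ln a'}{d\ln a},\qquad \kappa=\frac{d\ln\zeta_m}{d\ln a}. \tag{24}
$$

Solving the definition of $G$ for $\sigma_Q$, and using $M=G'+(1+\gamma_m')\sigma'$, we find

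$$
\sigma_Q=\frac{(1-R)\,G'+(\gamma_m'-\gamma_m-2B\kappa)\,\sigma'}{1+\gamma_m}. \tag{25}
$$

Equation (25) is the known low-energy theorem for the heavy-quark sigma term [14–16]. Combined with Eq. (13), it determines the heavy-quark share of the trace to all orders:

$$
\overline M_Q=z_{\rm ns}\sigma_Q+\frac1n\Big\{u\,(RG'+2B\kappa\sigma')+(1+y-z_{\rm ns})(\sigma'+\sigma_Q)\Big\}. \tag{26}
$$

To expand this, set $b'=\beta_1'/\beta_0'$. Then $1-R=\frac2{3\beta_0'}\{1+(19-b')a\}+O(a^2)$. Using Eq. (16), and dropping terms of order $a^2$,

$$
\sigma_Q=\frac{2G'}{3\beta_0'}\big\{1+(11-b')a\big\},\qquad
\frac{uRG'}n=-\frac{2G'}{3\beta_0'}\Big\{1+\Big(\frac{251}{27}-b'\Big)a\Big\}. \tag{27}
$$

The leading terms cancel in Eq. (26). Since $11+\frac{16}9-\frac{251}{27}=\frac{94}{27}$, what remains is

$$
\overline M_Q(\mu=m_Q)=\frac{188}{81\,\beta_0'}\,a\,(M-\sigma')+O(a^2). \tag{28}
$$

At this scale $A_Q=O(a^2)$ [17]. By Eq. (21), the energy and pressure of the heavy flavor therefore also start at order $a$, with $U_Q=M\overline C_Q=\overline M_Q/4$ at that order. All three quantities vanish as $m_Q\to\infty$, although $\sigma_Q$ does not.

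The leading-order cancellation is the one that Shifman, Vainshtein and Zakharov found in the total trace [15]. In $\overline{\rm MS}$ it takes place within the tensor of the heavy flavor itself.

### C. Scheme dependence

This observation can be turned into a criterion. Consider all flavor-symmetric, mass-independent schemes that keep the traceless parts and the total EMT unchanged. Their traces have the form

$$
\Theta_f=(1+y_a)S_f+y_bS+\frac xn[F^2]. \tag{29}
$$

Here $x=x^{(1)}a+\dots$, $y_a$ and $y_b$ are arbitrary power series in $a$ that vanish at $a=0$ and contain no explicit $\mu$. The class includes $\overline{\rm MS}$, all conventions of Sec. II C, and the D1 and D2 schemes of Ref. [5]. We take $n\ge2$ and $\beta_0,\beta_0'>0$, and consider two conditions.

- **Decoupling:** $\overline M_Q(\mu=m_Q)\to0$ as $m_Q\to\infty$, with the light theory held fixed. By Eq. (21), this is equivalent to $U_Q\to0$.
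- **Scale independence:** $d\Theta_f/d\mu=0$.

*Decoupling holds if and only if $x^{(1)}=n/3$.* In the limit we have $a\to0$, and Eqs. (24) and (25) give

$$
\sigma_Q\to\frac{2(M-\sigma')}{3\beta_0'},\qquad G\to\frac{\beta_0}{\beta_0'}(M-\sigma').
$$

The last term of Eq. (29) contributes $-2xG/(nB)$. Therefore

$$
\overline M_Q\to\frac2{\beta_0'}\Big(\frac13-\frac{x^{(1)}}n\Big)(M-\sigma'). \tag{30}
$$

Since $M\ne\sigma'$ for the proton, the claim follows.

The D1 and D2 schemes and the convention $c=4/d$ have $x=0$, so they violate the condition. In these schemes an infinitely heavy fourth flavor retains $\frac2{27}(M-\sigma')\approx63$ MeV of the trace and a quarter of that as energy. In the family of Eq. (18), decoupling selects $c_0=0$. Any two schemes that satisfy the condition give the same mass decomposition up to terms of order $\alpha_s$.

*Exactly one scheme satisfies both conditions.* As in Ref. [8], we use Eq. (5) to rewrite Eq. (29) as $\Theta_f=k_1S_f+k_2S+k_3\Theta$, where

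$$
k_1=1+y_a,\qquad k_3=-\frac{2x}{nB},\qquad k_2=y_b-(1+\gamma_m)k_3 .
$$

The three operators are linearly independent and scale independent. Hence $\Theta_f$ is scale independent if and only if each $k_i$ equals its value at $a=0$. These values are $k_1=1$ and $k_3=-k_2=-2x^{(1)}/(n\beta_0)$. Decoupling fixes $x^{(1)}$, and we obtain

$$
\overline M_f^{\,\rm inv}=\sigma_f-\frac{2\,(M-\sigma)}{33-2n},\qquad
\overline M_g^{\,\rm inv}=\frac{33\,(M-\sigma)}{33-2n}. \tag{31}
$$

Summed over flavors, this is the scheme that Ref. [8] proposed on the basis of the one-loop $\overline{\rm MS}$ coefficient. The argument above determines its free parameter without reference to a subtraction procedure.

*Decoupling cannot be strengthened to a power law in a scale-independent scheme.* Such a scheme would have to be the one in Eq. (31). Inserting Eq. (27) gives

$$
\overline M_Q^{\,\rm inv}=\frac{2a(m_Q)}{3\beta_0}\Big\{(11-b')(M-\sigma')-8\sigma'\Big\}+O(a^2), \tag{32}
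$$

which falls only as $1/\ln m_Q$.

These conditions do not make the separate traces observable, and one may prefer to leave the anomaly undivided [1,11]. They show which division follows if an infinitely heavy flavor is to carry none of the proton's energy.

### D. Numerical results

Table I follows from Eqs. (14) and (15) by elementary arithmetic with the input of Appendix B. For $n=3$, the first four coefficients of $x$ and $y$ agree with Eq. (4.2) of Ref. [8] up to rounding in the last digit. This checks the closed form at the highest order previously known.

**Table I.** Coefficients of $\alpha_s^k$. The constant term is 1 for $z$ and $z_{\rm ns}$, and 0 otherwise.

| $n$ | | $k=1$ | $k=2$ | $k=3$ | $k=4$ | $k=5$ |
|---|---|---|---|---|---|---|
| 3 | $h$ | 0.079577 | 0.030373 | −0.005399 | −0.003456 | $P_5/10-0.0024$ |
| 3 | $z$ | 0.221049 | 0.072799 | 0.010730 | 0.014328 | $\Gamma_5/10-0.1422$ |
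| 3 | $x$ | 0.079577 | 0.058870 | 0.021604 | 0.013675 | $P_5/10+0.0194$ |
| 3 | $y$ | 0.141471 | −0.008235 | −0.064351 | −0.065869 | $\gamma_{qq,5}/10-0.1021$ |
| 3 | $z_{\rm ns}$ | 0.141471 | 0.04618 | 0.0250 | 0.0219 | **0.0372** |
| 4 | $h$ | 0.106103 | 0.043312 | −0.008895 | −0.008608 | $P_5/10-0.0022$ |
| 4 | $z$ | 0.247574 | 0.081359 | −0.006285 | −0.000907 | $\Gamma_5/10-0.0928$ |
| 4 | $x$ | 0.106103 | 0.078493 | 0.022712 | 0.006346 | $P_5/10+0.0151$ |
| 4 | $y$ | 0.141471 | −0.029500 | −0.103502 | −0.086774 | $\gamma_{qq,5}/10-0.0823$ |
| 4 | $z_{\rm ns}$ | 0.141471 | 0.04305 | 0.0159 | 0.0119 | **0.0270** |

The bold entries are complete five-loop results. They enter the relation

$$
4M(\overline C_f-\overline C_{f'})=z_{\rm ns}(\sigma_f-\sigma_{f'})-M(A_f-A_{f'}). \tag{33}
$$

For $n=4$ and $\alpha_s=0.302$ we find $z_{\rm ns}=1.0473$. The five-loop term contributes $7\times10^{-5}$.

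For the flavor sum, the only unknown at order $\alpha_s^4$ is $r=P_5/P_1$. For $n=3$,

$$
\begin{aligned}
u&=-\tfrac29-0.03864\,\alpha_s+0.06221\,\alpha_s^2+0.09455\,\alpha_s^3+(0.0193-0.0444\,r)\,\alpha_s^4,\\
v&=\tfrac{11}9+0.32159\,\alpha_s+0.12490\,\alpha_s^2+0.00922\,\alpha_s^3+(0.0398+0.0444\,r)\,\alpha_s^4 .
\end{aligned} \tag{34}
$$

The terms through $\alpha_s^3$ agree with Eq. (4.3) of Ref. [8]. For $n=4$,

$$
\begin{aligned}
u&=-\tfrac8{25}-0.07987\,\alpha_s+0.06947\,\alpha_s^2+0.12696\,\alpha_s^3-(0.0005+0.064\,r)\,\alpha_s^4,\\
v&=\tfrac{33}{25}+0.42505\,\alpha_s+0.18874\,\alpha_s^2-0.01025\,\alpha_s^3+(0.0122+0.064\,r)\,\alpha_s^4 .
\end{aligned} \tag{35}
$$

For charm, Eqs. (25) and (26) give the following, with $\alpha$ the four-flavor coupling at $m_c$:

$$
\begin{aligned}
\sigma_c={}&(0.07407+0.02292\,\alpha+0.01013\,\alpha^2-0.01260\,\alpha^3)\,M\\
&-(0.07407+0.07008\,\alpha+0.05349\,\alpha^2-0.02456\,\alpha^3)\,\sigma',\\
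\overline M_c(m_c)={}&(0.02052\,\alpha+0.03906\,\alpha^2+0.02280\,\alpha^3)\,M\\
&-(0.02052\,\alpha+0.04212\,\alpha^2-0.00237\,\alpha^3)\,\sigma'.
\end{aligned} \tag{36}
$$

To allow a direct comparison, we take the input of Scenario B in Ref. [5]:

- $\alpha_s(2\,{\rm GeV})=0.302$;
- $A_q=0.586(13)$ [18];
- $\sigma'=81.4(6.7)$ MeV and $\sigma_c=107(22)$ MeV from lattice QCD [19].

With $M=938.3$ MeV and $\alpha=0.39$, Eq. (36) gives $\sigma_c=69.8$ MeV, in line with earlier perturbative estimates [16]. It also gives

$$
\overline M_c(m_c)=(6.9+5.1+1.3)\ {\rm MeV}\approx13\ {\rm MeV}, \tag{37}
$$

where the three terms are the successive orders. The charm share of the trace is thus about one fifth of the charm sigma term.

Table II shows the decompositions for both values of $\sigma_c$.

**Table II.** Mass decompositions in $\overline{\rm MS}$ for $n=4$ and $\mu=2$ GeV. All entries except $\overline C_q$ are in MeV. The errors come from $A_q$ and the lattice sigma terms, treated as uncorrelated. The last column omits power corrections in $1/m_c$, which may be significant.

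| | lattice $\sigma_c$ | $\sigma_c$ from Eq. (36) |
|---|---|---|
| $\overline M_q$ | −38(34) | −92(9) |
| $\overline M_g$ | 976(34) | 1030(9) |
| $U_q$ | 403(12) | 389(9) |
| $M_q$ | 215(17) | 238(10) |
| $M_m$ | 188(23) | 151(6) |
| $M_g=U_g$ | 535(12) | 549(9) |
| $\overline C_q$ | −0.157(10) | −0.171(4) |

The lattice column agrees with the three-loop MS results of Ref. [5] within 4 MeV. That paper found a shift of 74 MeV in $\overline M_q$ between its scenarios without and with charm. About 54 MeV of this shift comes from the excess of the central lattice value of $\sigma_c$ over Eq. (36).

For the last column, the partial sums of $\overline M_q$ through orders $\alpha_s^0,\dots,\alpha_s^4$, at fixed $\sigma$, are

$$
-100.7,\quad-103.9,\quad-95.3,\quad-92.1,\quad-92.1-0.4\,r\qquad{\rm MeV}. \tag{38}
$$

The first entry is also the exact value in the scheme of Eq. (31). The unknown coefficient changes $M_q$ and $M_g$ by only $0.1\,|r|$ MeV. For comparison, the known ratios $P_k/P_1$ for $k=2,3,4$ are $0.90$, $-0.10$ and $-0.24$, although these do not bound $r$.

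## IV. Summary

We have determined the quark and gluon traces of the EMT, and with them the mass sum rules, to all orders in terms of standard anomalous dimensions. The main findings are the following.

First, in minimal subtraction the traces are given by the twist-two and scalar renormalization constants at $d=0$. This leads to the closed form in Eqs. (12)–(14), and Eq. (17) extends it to the other subtraction conventions.

Second, flavor differences are now known at five loops. The flavor sum is known at order $\alpha_s^4$ up to one coefficient, whose numerical weight is small.

Third, the share of a heavy sea quark is given to all orders by Eq. (26), and it vanishes in the heavy-quark limit.

Fourth, the scheme dependence is narrower than it appeared in Ref. [5]. The MS and $\overline{\rm MS}$ coefficient functions coincide, and decoupling excludes schemes with $x=0$. Requiring scale independence as well leaves only Eq. (31).

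## Appendix A: MS and $\overline{\rm MS}$ subtraction

References [3,7] state their results for all MS-like schemes. Reference [5] nevertheless reports shifts of 80 to 131 MeV in $M_q$ between MS and two implementations of $\overline{\rm MS}$. In these implementations, every $L$-loop counterterm is a pure pole times $N_\epsilon^L$ [20]. The factor $N_\epsilon$, called $S_\epsilon$ there, is either $(4\pi)^\epsilon/\Gamma(1-\epsilon)$ or $(4\pi e^{-\gamma_E})^\epsilon$. We show that no such shift occurs for any analytic $N_\epsilon=1+O(\epsilon)$.

Take the MS theory with coupling $\tilde a=aN_\epsilon$ and scale $\tilde\mu^{2\epsilon}=\mu^{2\epsilon}/N_\epsilon$. Its bare coupling is

$$
\tilde\mu^{2\epsilon}\,\tilde a\,Z_a(\tilde a,\epsilon)=\mu^{2\epsilon}\,a\,Z_a(aN_\epsilon,\epsilon). \tag{A1}
$$

Its other counterterms are $Z$, $W$, $Y$ and the field and mass constants, all evaluated at $aN_\epsilon$. These have the prescribed form. They also render all Green functions finite, since $\tilde a$ and $\ln\tilde\mu$ are regular at $\epsilon=0$.

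Counterterms of the prescribed form are unique. If two sets first differed at order $a^L$, their difference would be finite and also equal to $N_\epsilon^L$ times a pure pole, so it must vanish.

The trace matrix in this scheme is therefore $t(aN_\epsilon)$, which tends to $t(a)$ as $\epsilon\to0$. Thus $x$, $y$ and $z_{\rm ns}$ do not depend on $N_\epsilon$.

The appendix of Ref. [5] departs from this in two places:

- It equates the poles of the MS and $\overline{\rm MS}$ constants at the same value of the coupling, whereas the constants agree at $\tilde a=aN_\epsilon$.
- It takes $x$ and $y$ to be independent of $\epsilon$, whereas $x(aN_\epsilon)$ and $y(aN_\epsilon)$ contain $O(\epsilon)$ terms that multiply poles.

With $\overline{\rm MS}$ input, the column labeled MS in Table II of that paper is the $\overline{\rm MS}$ result.

## Appendix B: Perturbative input

Table III lists the input for Eq. (15). It consists of the five-loop beta function [21], the four-loop mass anomalous dimension [22], the four-loop singlet anomalous dimensions [23], and the five-loop nonsinglet anomalous dimension [24].

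**Table III.** Coefficients of $\alpha_s^k$.

| $n$ | | $k=1$ | $k=2$ | $k=3$ | $k=4$ | $k=5$ |
|---|---|---|---|---|---|---|
| 3 | $B$ | 0.716197 | 0.405285 | 0.324447 | 0.484842 | 0.416059 |
| 3 | $\gamma_m$ | 0.636620 | 0.768352 | 0.801141 | 0.908804 | not needed |
| 3 | $P$ | 0.159155 | 0.143304 | 0.001944 | −0.008908 | unknown |
| 3 | $\gamma_{qq}$ | 0.282942 | 0.208480 | 0.146353 | 0.214179 | unknown |
| 3 | $\gamma_{\rm ns}$ | 0.282942 | 0.24601 | 0.2258 | 0.2619 | 0.504 |
| 4 | $B$ | 0.663146 | 0.325072 | 0.204773 | 0.322223 | 0.186079 |
| 4 | $\gamma_m$ | 0.636620 | 0.740208 | 0.641615 | 0.560582 | not needed |
| 4 | $P$ | 0.212207 | 0.191072 | −0.021823 | −0.050236 | unknown |
| 4 | $\gamma_{qq}$ | 0.282942 | 0.175957 | 0.041347 | 0.102482 | unknown |
| 4 | $\gamma_{\rm ns}$ | 0.282942 | 0.22599 | 0.1542 | 0.1476 | 0.346 |

For three light flavors, the decoupling constants are [14]

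$$
\zeta_a=1+\frac{11}{72}\Big(\frac\alpha\pi\Big)^2+0.71810\Big(\frac\alpha\pi\Big)^3+\dots,\qquad
\zeta_m=1+\frac{89}{432}\Big(\frac\alpha\pi\Big)^2+\dots . \tag{B1}
$$

Through order $\alpha^3$ they give

$$
\begin{aligned}
R&=\tfrac{25}{27}-0.07008\,\alpha-0.07955\,\alpha^2-0.05834\,\alpha^3,\\
2B\kappa&=0.05537\,\alpha^3,\\
\gamma_m'-\gamma_m-2B\kappa&=0.02814\,\alpha^2+0.11401\,\alpha^3 .
\end{aligned} \tag{B2}
$$

Inserting these into Eqs. (25) and (26), with $G'=M-(1+\gamma_m')\sigma'$, yields Eq. (36).
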